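\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\GG}{\mathbb G}
\newcommand{\ii}{\mathbf i}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Mat}{Mat}
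\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Faltings' semistability criterion in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a cohomological criterion for semistability on complex projective schemes of any dimension. For each of Li's Bridgeland stability conditions with rational parameters, and each rational phase, we construct a set of perfect complexes such that an object of the heart is semistable of that phase exactly when its tensor product with one of them has no cohomology. These sets do not depend on the numerical class of the object, and they compute Harder--Narasimhan polygons as minima of cohomology dimensions. As applications we obtain natural cohomology for semistable objects, and a characterisation of Gieseker semistable pure sheaves by orthogonality alone.
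\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Semistability is defined by an inequality on all subobjects, and much of the work in moduli theory goes into replacing this by conditions that can be controlled in families. On a smooth projective curve, a theorem of Faltings \cite{Fa} does this in one stroke: a vector bundle $E$ is semistable if and only if $H^*(E\otimes F)=0$ for some non-zero vector bundle $F$.

In higher dimension one usually proceeds differently. One fixes a numerical class, proves boundedness by restricting to hyperplanes, and only then chooses twists large enough for that class. The resulting description has to be rebuilt when the class or the stability condition changes. This is why the study of wall-crossing needs uniform boundedness results such as those of Pavel, Ross and Toma \cite{PRT}.

In this paper we prove Faltings' criterion in every dimension, uniformly in the numerical class. The natural setting for it is Bridgeland stability (see Section \ref{sec:prep} for details). Let $\iota\colon X\hookrightarrow\PP^n$ be a closed subscheme over $\C$, and let $h$ be the hyperplane class. By \cite{Li,L+}, for $z\in\C$ with $\im z$ large there is a stability condition $\sigma_z=(Z_z,\cP_z)$ on $D^b(X)$ with
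\[
Z_z(E)=-\int_{\PP^n}e^{-zh}\ch(\iota_*E).
\]
For $X=\PP^n$ it exists whenever $\im z>0$. We write $\ii=\sqrt{-1}$, and call $\sigma_z$ \emph{rational} if $z\in\Q(\ii)$. A phase $\phi\in\R$ is \emph{rational} if $e^{\ii\pi\phi}\in\R_{>0}\cdot\Q(\ii)$. For rational $\sigma_z$, every semistable object has rational phase.

\begin{Def}[Harder--Narasimhan numbers]
For $E\in D^b(X)$ and $j\in\Z$ set
\[
d^j_\phi(E):=\sum_S\bigl|\im\bigl(e^{-\ii\pi\phi}Z_z(S)\bigr)\bigr|,
\]
where $S$ runs over the Harder--Narasimhan factors of $E$ with phase in $(\phi-j,\phi-j+1]$.
\end{Def}

As $\phi$ varies, these numbers determine the phases and central charges of all Harder--Narasimhan factors of $E$. Our main result is that they are minimal cohomology dimensions.

\begin{thm}[= Theorem \ref{thm:main}]\label{thm:intro}
Let $\sigma_z$ and $\phi$ be rational. There is a set $\cF(z,\phi)$ of perfect complexes $F$ on $X$, with weights $w(F)>0$, such that
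\[
h^j(X,E\otimes F)\ \ge\ w(F)\,d^j_\phi(E)
\]
for all $E\in D^b(X)$, all $j$ and all $F\in\cF(z,\phi)$. For any finite set of objects $E$, a single $F\in\cF(z,\phi)$ gives equality for all of them in all degrees.
\end{thm}

\begin{cor}[$\subset$ Corollary \ref{cor:faltings}, Faltings' criterion]
A non-zero object $E\in\cP_z(\phi-1,\phi]$ is $\sigma_z$-semistable of phase $\phi$ if and only if $H^*(X,E\otimes F)=0$ for some $F\in\cF(z,\phi)$.
\end{cor}

Letting $z$ tend to infinity gives a statement about sheaves of any dimension, in which neither purity nor regularity is assumed.

\begin{cor}[= Corollary \ref{cor:gieseker}]
Let $X$ be a smooth variety, and let $z$ tend to infinity through the rational points of a rational ray with $\pi-\pi/n<\arg z<\pi$. A non-zero coherent sheaf $E$ is Gieseker semistable if and only if, for all large $z$, we have $H^*(X,E\otimes F)=0$ for some $F\in\cF(z,\frac1\pi\arg Z_z(E))$.
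\end{cor}

The complexes $F$ are explicit. The stability condition $\sigma_z$ is induced from a power $A$ of an elliptic curve. On $A$ we write the linear form $\im(e^{-\ii\pi\phi}Z)$ as the rank composed with finitely many first-order operators. Each operator is realised by convolution with a general two-term complex supported on a grid of elliptic curves, and each such convolution tilts a heart (Section \ref{sec:MR}). This proves the theorem up to an arbitrarily small error, which an integrality argument then removes (Section \ref{sec:main}).

\subsection*{Comparison with Other Work:}
\'Alvarez-C\'onsul and King \cite{ACK} detect Gieseker semistability of sufficiently regular pure sheaves by determinantal conditions. Hein and Ploog \cite{HP} characterise Gieseker semistable sheaves by a finite list of homological conditions. In both cases the data depend on the Hilbert polynomial, through boundedness. On abelian surfaces, Lahoz and Rojas \cite{LR} identify cohomological rank functions with Harder--Narasimhan numbers on the boundary of the stability space. We know of no earlier orthogonality criterion for Bridgeland semistability in arbitrary dimension.

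The stability conditions we use are due to Liu \cite{Liu} and Li \cite{Li}, and were extended to singular schemes in \cite{L+}. Their comparison with Gieseker stability is due to Xu \cite{Xu}. The sources of the other ideas we use are given where they appear.

Our results have some limits. We work over $\C$ and with rational $\sigma_z$. The objects $F$ are perfect complexes, and we do not show that they can be taken to be vector bundles. The polarisation is fixed, so we do not address the statement $\mathbf{UB}(K,\gamma)$ of \cite{PRT} for general ample classes.

\section{Preparations}\label{sec:prep}

All functors are derived. Let $C$ be an elliptic curve and $A=C^n$. Let $C_i\subset A$ be the $i$-th factor, $C_J=\sum_{i\in J}C_i$, $H_i=\{x_i=0\}$ and $H=\sum H_i$. The \emph{convolution} of $M,N\in D^b(A)$ is $M*N=\mu_*(M\boxtimes N)$, where $\mu$ is the addition. We write $M_y=M*\cO_y$ for the translate of $M$ by $y$.

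Define $v(M)\in\Lambda:=\Q^{2^n}$ by
\[
v_J(M)=\rk(M*\cO_{C_J})=\int_A\ch_{|J|}(M)\prod_{i\notin J}H_i ,\qquad J\subset\{1,\dots,n\}.
\]
We usually omit $v$ when applying linear maps to it. Define commuting operators $D_i$ on $\Lambda$ by $(D_iv)_J=v_{J\cup\{i\}}$ if $i\notin J$, and $(D_iv)_J=0$ otherwise. Put $D=\sum D_i$. Then $D^{n+1}=0$ and $Dv(\cO_A)=0$. For a line bundle $L$ on $C_i$ we have
\begin{equation}\label{eq:class}
v(M*L)=(\deg L+D_i)\,v(M).
\end{equation}
For $\im\tau>0$ set
\begin{equation}\label{eq:Z}
Z^\tau:=-\int_Ae^{-\tau H}\ch=-(-\tau)^n\,\rk\circ\exp(-D/\tau).
\end{equation}
Let $\pi\colon A\to(\PP^1)^n\to\PP^n$ be the quotient by $\{\pm1\}^n\rtimes S_n$, so that $\pi^*\cO(1)=\cO(2H)$. We use the following known facts.

\begin{thm}\label{thm:known}\
\begin{enumerate}
\item There is a continuous family of stability conditions $\sigma^\tau=(Z^\tau,\cP^\tau)$ on $D^b(A)$, for $\im\tau>0$, with the support property with respect to $v$ \textup{(\cite{Liu}, \cite[\S5]{Li}, \cite[\S4]{L+})}.
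\item Let $\tau\in\Q(\ii)$ and let $M$ be $\sigma^\tau$-semistable. Then $M(\pm H)$, $[m]^*M$ and $[m]_*M$ are semistable for $\sigma^{\tau\pm1}$, $\sigma^{m^2\tau}$ and $\sigma^{\tau/m^2}$ respectively \textup{\cite[\S5]{Li}}.
\item Every stability condition with respect to $v$ is invariant under translations and under $\Pic^0(A)$ \textup{\cite[Theorem 3.5.1]{Po}}.
\item The slicing of $\sigma_z$ is $\cP_z(\phi)=\{E:\pi^*\iota_*E\in\cP^{2z}(\phi)\}$, and $Z^{2z}\circ\pi^*\iota_*=2^nn!\,Z_z$ \textup{(\cite[\S6]{Li}, \cite[Theorems 5.6 and 6.2]{L+})}.
\end{enumerate}
\end{thm}

We also use Bridgeland's deformation theorem \cite{Br}, the continuity of the mass $m_\sigma(M)=\sum|Z(S)|$ (summed over the Harder--Narasimhan factors), and the fact that a stable object stays stable under small deformations.

If $\cA$ is the heart of a bounded t-structure and $\ell$ is a linear form on $\Lambda$ which is non-negative on $\cA$, put
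\[
\rho_{\cA,\ell}(M):=\sum_j\ell(H^j_\cA(M)).
\]
This is subadditive in triangles. If $\cA=\cP(0,1]$ and $\ell=\im Z$ for a pre-stability condition $(Z,\cP)$, then $\rho_{\cA,\ell}(M)=\sum|\ell(S)|$, summed over the Harder--Narasimhan factors. Averaging over all rotations of $Z$ shows that the mass is subadditive too.

We next prove three elementary lemmas. A \emph{length category} will mean a $\C$-linear abelian category with an additive integer-valued function $\ell$ which is positive on non-zero objects.

\begin{lem}\label{lem:general}
Let $\cB$ be a finite-dimensional vector space, with finitely many linear maps $\cB\to\Hom(V_k,W_k)$ to morphism spaces of length categories. Then some $\xi\in\cB$ minimises all the numbers $\ell(\ker(\xi\colon V_k\to W_k))$ at once. We call such a $\xi$ \emph{general}.
\end{lem}

\begin{proof}
Let $\xi_0,\xi_1\colon V\to W$ and $\kappa(s)=\ell(\ker(\xi_0+s\xi_1))$. It suffices to show that $\kappa(s)>\kappa(0)$ for only finitely many $s$, since we may then join minimisers by lines.

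Let $K$ be the kernel of $\xi_0+s\xi_1\colon V\otimes\C[s]_{<k}\to W\otimes\C[s]_{\le k}$. For a monic polynomial $f$ of degree $k$, the kernel modulo $f$ has length between $\ell(K)$ and $\ell(K)+\ell(W)$. Comparing $f=s^k$ with $f=\prod(s-s_u)$, for distinct $s_u$, gives $\sum_u\kappa(s_u)\le k\kappa(0)+\ell(W)$. So there are at most $\ell(W)$ exceptional values.
\end{proof}

For vector spaces the next lemma is the formula for the non-commutative rank \cite{FR,IQS}.

\begin{lem}\label{lem:king}
Let $\cB\to\Hom(V,W)$ be as above. Let $\kappa(N)$ be the length of the kernel of a general $\xi\in\cB\otimes\Mat_N$, viewed as a map $V^N\to W^N$. Then
\[
\lim_{N\to\infty}\frac{\kappa(N)}N=\inf_N\frac{\kappa(N)}N=\max_{U\subset V}\bigl(\ell(U)-\ell(\cB U)\bigr).
\]
\end{lem}

\begin{proof}
For rational $\theta\ge0$ let $f(\theta)$ be the infimum of $\ell(\ker\xi)/p$ over all matrices $\xi\colon V^p\to W^{\theta p}$ with entries in $\cB$. Taking direct sums shows that this infimum is a limit in $p$ and that $f$ is convex. For $I\subset W$ let $V_I\subset V$ be the largest subobject with $\cB V_I\subset I$. We prove by induction on $r=\ell(W)$ that
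\[
f(\theta)=\max_{I\subset W}\bigl(\ell(V_I)-\theta\ell(I)\bigr).
\]
The case $\theta=1$ is the lemma. The inequality $\ge$ is clear, as are the cases $r=0$ and $\theta=0$.

Let $g$ be the maximum over $I\ne W$. We may assume $f(\theta)>g$. Choose a rational $\varepsilon>0$ and $\delta>0$ with $r\varepsilon$ and $\delta$ less than $(f(\theta)-g)/2$.

\smallskip\noindent\textbf{Claim.} For $0\le s\le r$ there are $p$, matrices $\xi_1,\dots,\xi_s\colon V^p\to W^{\theta p}$ with kernels of length at most $p(f(\theta)+\delta)$, and rows $\eta_{u,k}\colon V^p\to W$ for $1\le u\le s$ and $1\le k\le\varepsilon p$, with the following property. If
\[
K_{u,k}=\ker\xi_u\cap\ker\eta_{u,1}\cap\dots\cap\ker\eta_{u,k-1},\qquad J_k=\sum_u\eta_{u,k}(K_{u,k}),
\]
then $\ell(J_k)\ge s$ for all $k$.

\smallskip
Suppose this holds for some $s<r$. By taking direct sums of copies we may replace $p$ by any multiple, without changing the finite set $\{J_k\}$. By Lemma \ref{lem:general} and the induction hypothesis, for large $p$ there is $\xi_{s+1}$ with kernel of length at most $p(f(\theta)+\delta)$, such that
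\[
\ell(\ker\xi_{s+1}\cap V_{J_k}^p)\le p(g+\delta)\quad\text{whenever }J_k\ne W.
\]
Choose the rows $\eta_{s+1,k}$ one after another. The object $K_{s+1,k}$ has length at least $p(f(\theta)-r\varepsilon)>p(g+\delta)$. So if $J_k\ne W$ it is not contained in $V_{J_k}^p$, and some row does not map it into $J_k$. This proves the Claim.

Take $s=r$, and append to $\bigoplus\xi_u$ the $\varepsilon p$ rows $(\eta_{1,k},\dots,\eta_{r,k})$. Each of them lowers the length of the kernel by $r$. Hence $f(\theta+\varepsilon/r)\le f(\theta)+\delta-\varepsilon$. Let $\delta\to0$. Convexity gives $f(\theta)\le f(0)-\theta r=\ell(V)-\theta\ell(W)$, as required.
\end{proof}

The last lemma is an easy rational version of the Hilbert--Kamke problem, applied to the product expansion of the sine.

\begin{lem}\label{lem:sine}
Let $\lambda,\kappa\in\Q(\ii)\setminus\R$ and $f(t)=\im(\lambda e^{\kappa t})$ for real $t$. Then there are non-zero $s_1,\dots,s_m\in\Q$ with
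$f(t)\equiv f(0)\prod_k(1+s_kt)\pmod{t^{n+1}}$.
\end{lem}

\begin{proof}
Write $\log(f(t)/f(0))=\sum_k(-1)^{k-1}c_kt^k/k$ and $c=(c_1,\dots,c_n)\in\Q^n$. Let $\nu(s)=(s,s^2,\dots,s^n)$, and let $\Sigma$ be the additive semigroup generated by $\nu(\Q)$. We must show $c\in\Sigma$.

The closure $\overline\Sigma$ contains $\nu(\R)$. It contains the first coordinate axis, as $N\nu(s/N)\to(s,0,\dots,0)$. The product formula for the sine gives $c_k=\sum_ju_j^k$ for $k\ge2$, with infinitely many distinct real $u_j$. So $c-\nu(u_1)-\dots-\nu(u_n)\in\overline\Sigma$. Varying $u_1,\dots,u_n$ shows that $c$ lies in the interior of $\overline\Sigma$.

Let $\Lambda_0$ be the lattice with basis $\nu(1),\dots,\nu(n)$, and let $\|\cdot\|$ be the sup norm in this basis. Lagrange interpolation gives $\nu(\Z)\subset\Lambda_0$. Put $\delta_q(x)=(qx_1,\dots,q^nx_n)$, and choose an integer $K\ge1$ with $\|\delta_2x\|\le K\|x\|$. If $x\in\Lambda_0$ and $\|\delta_{2^{-l}}x\|\le1$, then subtracting integer parts at the scales $2^l,2^{l-1},\dots,1$ gives
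\begin{equation}\label{eq:digits}
x=\sum_{j=0}^l\sum_{i=1}^nn_{ij}\,\nu(2^ji),\qquad n_{ij}\in\Z,\quad|n_{ij}|\le K.
\end{equation}

Let $R(\eta)=K\sum_{j\ge0}\sum_{i=1}^n\nu(2^{-j}\eta i)$. For small $\eta>0$ we have $c-R(\eta)\in\overline\Sigma$. Hence there is $c'\in\Sigma$ with $\|\delta_{1/\eta}(c-c'-R(\eta))\|<1$. Choose integers $q_l$ with $\delta_{q_l}(c-c')\in\Lambda_0$ and $2^l/q_l\to\eta$. For large $l$ we may apply \eqref{eq:digits} to
\[
x=\delta_{q_l}(c-c')-K\sum_{j=0}^l\sum_{i=1}^n\nu(2^ji).
\]
It follows that $\delta_{q_l}(c-c')\in\Sigma$, and so $c\in\Sigma$.
\end{proof}

\section{Hearts on a power of an elliptic curve}\label{sec:hearts}

\begin{Def}[Admissible pair]
A pair $(\cA,\ell)$ is \emph{admissible} if $\cA=\cP(0,1]$ and $\ell=\im Z$ for a pre-stability condition $(Z,\cP)$ on $D^b(A)$ with $Z\colon\Lambda\to\Q(\ii)$, and $\cA$ is invariant under translations and $\Pic^0(A)$. It is \emph{non-degenerate} if moreover $\ell(\cO_A)\ne0$. An object $N\in\cA$ is \emph{null} if $\ell(N)=0$.
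\end{Def}

Since $Z$ takes discrete values, the null objects form a Serre subcategory of finite length, and a non-zero null object has $v\ne0$. Every object of $\cA$ has a largest null subobject, and it follows that $\cA$ is noetherian.

The next lemma is a special case of ideas of Abramovich--Polishchuk \cite{AP}. Its last part is a form of the positivity lemma of Bayer--Macr\`i \cite{BM}.

\begin{lem}\label{lem:vanishing}
Let $(\cA,\ell)$ be admissible, $M\in\cA$, and $L$ a line bundle on $C_i$.
\begin{enumerate}
\item $H^j_\cA(M*L)=0$ for $j\ne0,1$.
\item $H^1_\cA(M*L)=0$ if $\deg L\gg0$.
\item $H^0_\cA(M*L)=0$ if $\deg L\ll0$ and $M$ has no non-zero null subobject.
\item If $M$ is null, then $\ell(D_iM)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W\in\cA$. Adjunction and duality for $\mu\colon A\times C_i\to A$ give
\begin{align*}
\Hom(W,M*L[k])&=H^k(C_i,\cH\otimes L),\\
\Hom(M*L,W[k])&=H^{k+1}(C_i,\cH'\otimes L^{-1}).
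\end{align*}
Here $\cH,\cH'\in D^b(C_i)$ have derived fibres $R\!\Hom(W,M_y)$ and $R\!\Hom(M_y,W)$. These lie in degrees $\ge0$. So $\cH$ and $\cH'$ lie in degrees $\ge0$, and their zeroth cohomology sheaves are locally free. This gives (1). It also gives $\Hom(M*L,W[-1])=0$ for $\deg L\gg0$, and $\Hom(W,M*L)=0$ for $\deg L\ll0$.

Adding points to $L$ gives a chain of surjections between the objects $H^1_\cA(M*L)$. It stabilises, as $\cA$ is noetherian, and its stable value is zero by the above. Removing points gives a decreasing chain of objects $H^0_\cA(M*L)$, whose successive quotients embed in translates of $M$. In the situation of (3) this chain stabilises as soon as $\ell$ does, and again the stable value is zero. Line bundles of the same non-zero degree on $C_i$ are translates of each other, so (2) and (3) follow. Finally (4) follows from (2) and \eqref{eq:class}.
\end{proof}

We call an operator $T=a+eD$, with integers $a\ne0$ and $e>0$, \emph{elementary}. Recall that a sheaf isomorphic to all its translates is a direct sum of bundles $U\otimes P$, with $U$ unipotent and $P\in\Pic^0(A)$ \cite{Mu}.

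\begin{lem}\label{lem:tilt}
Let $(\cA,\ell)$ be non-degenerate. Then $-\ell D+\ii\ell$ is a stability function on $\cA$ with the Harder--Narasimhan property. For elementary $T$ there is a non-degenerate pair $(\cA_T,\ell T)$ with
\[
\rho_{\cA_T,\ell T}(M)=\sum_S|\ell(TS)|,
\]
where $S$ runs over the Harder--Narasimhan factors of $M$ for $-\ell D+\ii\ell$.
\end{lem}

\begin{proof}
We must show $\ell(DN)>0$ for each simple null object $N$. Otherwise $\ell(D_iN)=0$ for all $i$. For $L$ of large degree on $C_i$, the object $N*L$ then lies in $\cA$ and is null, so it has finite length. It surjects onto $N_y$ for every $y\in C_i$, by Lemma \ref{lem:vanishing}(2) applied to $L(-y)$. So the $N_y$ fall into finitely many isomorphism classes. As $C_i$ is a divisible group, they are all isomorphic.

Thus the cohomology sheaves of $N$ are invariant under all translations, and $v(N)$ is a multiple of $v(\cO_A)$. Since $\ell(N)=0\ne\ell(\cO_A)$, we get $v(N)=0$, a contradiction.

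The Harder--Narasimhan property holds because $\cA$ is noetherian and $\ell$ is discrete \cite[Proposition 4.10]{MS}. Multiply the resulting pre-stability condition by $a-\ii e$, and let $\cA_T$ be its new heart. The new imaginary part is $\ell T$, and $\ell(T\cO_A)=a\,\ell(\cO_A)\ne0$.
\end{proof}

For $0\le k\le n$, let $\cS_k$ be the class of objects $M$ with $M_y\cong M$ for all $y\in C_1+\dots+C_k$. It is closed under the truncation functors of any translation-invariant t-structure.

\begin{lem}\label{lem:O}
Let $\cA$ be the heart of a bounded t-structure invariant under translations and $\Pic^0(A)$. Then $\cA\cap\cS_n=\Coh(A)[j]\cap\cS_n$ for some $j$. In particular $\cO_A$ is $\sigma^\tau$-semistable for every $\tau$.
\end{lem}

\begin{proof}
An object of $\cA\cap\cS_n$ is a direct sum of objects $M\otimes P$, where $P\in\Pic^0(A)$ and $M\in\cA$ has unipotent cohomology sheaves. Let $M,M'$ be two such non-zero objects, with lowest and highest cohomology sheaves in degrees $p\le q$ and $p'\le q'$. There is a non-zero map between any two non-zero unipotent bundles, so $\Hom(M,M'[p'-q])\ne0$. Hence $p'\ge q$, and by symmetry $p\ge q'$. So all four degrees agree, and $\cA\cap\cS_n\subset\Coh(A)[j]$ for one $j$. Applying this to the $\cA$-cohomology objects of a member of $\cS_n$ gives equality. For the last statement use the hearts $\cP^\tau(\phi,\phi+1]$ for all $\phi$.
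\end{proof}

The following is modelled on the uniqueness theorem of \cite{LMPSZ}. It needs neither the support property nor the real part of the central charge.

\begin{prop}\label{prop:unique}
If $(\cA,\ell)$ and $(\cA',\ell)$ are non-degenerate, then $\cA'$ is an even shift of $\cA$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:O} we may shift $\cA'$ so that $\cA\cap\cS_n=\cA'\cap\cS_n$. The shift is even because $\ell(\cO_A)\ne0$. Assume that the two hearts agree on $\cS_k$. We show that they agree on $\cS_{k-1}$.

Let $M\in\cA\cap\cS_{k-1}$ and $M^j=H^j_{\cA'}(M)$. For $P\in\Pic^0(C_k)$ the object $M*P$ lies in $\cS_k$, so its $\cA'$-cohomology lies in degrees $0$ and $1$. By Lemma \ref{lem:vanishing}(1) there are exact sequences
\[
0\to H^1_{\cA'}(M^{j-1}*P)\to H^j_{\cA'}(M*P)\to H^0_{\cA'}(M^j*P)\to0 .
\]
Hence for $|j|\ge2$ we have $M^j*P=0$ for all $P$. This means that the Fourier--Mukai transform of $M^j$ in the $k$-th variable vanishes, so $M^j=0$. The same holds with $\cA$ and $\cA'$ exchanged.

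In particular $M^{-1}[1]$ has $\cA$-cohomology in degrees $\le0$. It is also the fibre of the map from $M$ to its $\cA'$-truncation in degrees $\ge0$. That truncation has $\cA$-cohomology in degrees $\ge-1$, so the fibre has $\cA$-cohomology in degrees $\ge0$. Thus $M^{-1}[1]\in\cA$ while $M^{-1}\in\cA'$. Since $-\ell D+\ii\ell$ is a stability function on both hearts, $M^{-1}=0$. The dual argument gives $M^1=0$. So $M\in\cA'$, and we conclude by symmetry.
\end{proof}

We finish this section by comparing ranks with masses. The constant $1$ in the inequality will be essential. Write $r^j(M)$ for the generic rank of the $j$-th cohomology sheaf of $M$, and $m_\tau$ for the mass of $\sigma^\tau$.

\begin{prop}\label{prop:mass}
For $M\in D^b(A)$ and $y>0$ we have $\sum_jr^j(M)\le y^{-n}m_{\ii y}(M)$.
\end{prop}

\begin{proof}
\textbf{Step 1.} If $S$ is $\sigma^\tau$-stable, then $u:=\partial_\tau Z^\tau(S)/Z^\tau(S)$ satisfies $|u|\le n/\im\tau$.

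By openness of stability we may assume $\tau\in\Q(\ii)$. After multiplying $\sigma^\tau$ by $-\overline{Z^\tau(S)}$, a shift of $S$ is null for an admissible pair. Lemma \ref{lem:vanishing}(4) gives $\im(Z^\tau(DS)/Z^\tau(S))\le0$. By \eqref{eq:Z} this reads $\im(\tau^2u-n\tau)\le0$.

The same argument applies to $([m]^*S)(-kH)$, which is semistable for $\sigma^{m^2\tau-k}$. With $\xi=k/m^2$ it gives
\[
\im\bigl((\tau-\xi)^2u-n(\tau-\xi)\bigr)\le0 .
\]
By density this holds for all real $\xi$. The discriminant of this quadratic polynomial in $\xi$ is therefore non-positive, which gives $|u|^2\le-n\im u/\im\tau$.

\smallskip\noindent\textbf{Step 2.} The limit $\beta(M)=\lim_{y\to\infty}y^{-n}m_{\ii y}(M)$ exists, and $\beta(M)\le y^{-n}m_{\ii y}(M)$ for all $y$.

Let $S_1,\dots,S_k$ be the $\sigma^\tau$-stable factors of $M\ne0$. For $\tau'$ near $\tau$ we have $m_{\tau'}(M)\le\sum|Z^{\tau'}(S_l)|$, with equality at $\tau'=\tau$. By Step 1, the continuous function $\log m_\tau(M)$ has upper directional derivatives at most $n/\im\tau$. Hence $y^{-n}m_{\ii y}(M)$ is non-increasing. Also $m_{\ii y+1}(M)/m_{\ii y}(M)\to1$, so $\beta(M(H))=\beta(M)$. The function $\beta$ is subadditive in triangles, additive on direct sums, and invariant under shifts and translations.

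\smallskip\noindent\textbf{Step 3.} The function $\beta$ vanishes on torsion sheaves.

Let $d<n$, and suppose that $\beta$ vanishes on sheaves of dimension less than $d$. Then it is unchanged by morphisms whose kernel and cokernel have dimension less than $d$. So it suffices to treat $\cO_Y$, for $Y$ integral of dimension $d$.

Choose $i$ such that $W=Y+C_i$ has dimension $d+1$. Take distinct translates $Y_1,\dots,Y_k\subset W$ of $Y$, none contained in the singular locus of $W$. For $l\gg0$ some section of $\cO_W(lH)$ vanishes to order exactly one along each of them. Up to sheaves of smaller dimension, its cokernel has $\bigoplus_u\cO_{Y_u}(lH)$ as a direct summand. So $k\beta(\cO_Y)\le2\beta(\cO_W)$ for every $k$, and $\beta(\cO_Y)=0$.

\smallskip
For $l\gg0$ there is a map $\bigoplus_j\cO(-lH)^{r^j(M)}[-j]\to M$ which is an isomorphism at the generic point. Hence $\beta(M)=\beta(\cO_A)\sum_jr^j(M)$. Finally $\beta(\cO_A)\ge1$, because $|Z^{\ii y}(\cO_A)|=y^n$.
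\end{proof}

\section{A restriction theorem for convolution}\label{sec:MR}

In this section we show that an elementary operator can be realised by convolution with a complex of one-dimensional support, with almost no excess cohomology. This plays the role of the Mehta--Ramanathan theorem combined with Faltings' theorem on curves.

Fix $T=a+eD$ and a prime $p$. Fix distinct points $x_1,x_2,\dots$ of $C[p^\infty]$ whose complement in $C[p^\infty]$ is infinite, and regard them as points of each $C_i$. For $d\ge1$ with $b:=nde-a>0$, put
\[
L_i=\cO_{C_i}(x_1+\dots+x_d).
\]
Call $y\in C_i[p^\infty]$ \emph{permitted} if $y\notin\{x_{d+1},x_{d+2},\dots\}$. For $\Gamma=A[p^s]$ set
\[
\cV=\bigoplus_{i=1}^n\bigoplus_{g\in\Gamma}(L_i)_g^{\oplus e},\qquad\cW=\bigoplus_{g\in\Gamma}\cO_g^{\oplus b}.
\]
Let $\cB\subset\Hom(\cV,\cW)$ consist of the maps whose components $(L_i)_g\to\cO_{g'}$ vanish unless $g'-g$ is a permitted point of $C_i$.

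\begin{Def}[Test complex]
Let $N$ be a power of $p$. A \emph{$(T,p)$-test} of level $(d,\Gamma,N)$ is a complex
\[
G=[\,\cV^N\xrightarrow{\ \xi\ }\cW^N\,],\qquad\xi\in\cB\otimes\Mat_N,
\]
placed in degrees $0$ and $1$. Its \emph{weight} is $w(G)=N|\Gamma|$, a power of $p$.
\end{Def}

By \eqref{eq:class} we have $v(M*G)=w(G)\,Tv(M)$.

\begin{lem}\label{lem:directed}
Let $G$ be a test of level $(d,\Gamma,N)$. If $\Gamma\subset\Gamma'$, then a direct sum of $|\Gamma'/\Gamma|$ translates of $G$ is a test of level $(d,\Gamma',N)$. If $x_{d+1}\in\Gamma$, then $G$ is quasi-isomorphic to a test of level $(d+1,\Gamma,N)$.
\end{lem}

\begin{proof}
For the first statement translate by coset representatives. For the second, $\xi$ extends to the sheaves $L_i(x_{d+1})$ because $x_{d+1}$ is not permitted. Append the evaluation maps of these sheaves at $x_{d+1}$. This increases $b$ by $ne$. The appended map is surjective, and its kernel is the original $\cV^N$.
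\end{proof}

Let $\Phi\colon D^b(A)\to\cC$ be a $\C$-linear functor to a length category. We call $\Phi$ \emph{equivariant} if each translation induces an exact autoequivalence of $\cC$ which commutes with $\Phi$ and preserves $\ell$. For $M\in D^b(A)$, a \emph{$\Gamma$-datum} consists of subobjects $U_i\subset\Phi(M*L_i)$ and $I\subset\Phi(M)$, such that evaluation at each permitted $y\in\Gamma\cap C_i$ maps $U_i$ into $I_y\subset\Phi(M_y)$. Define the integer
\[
\delta(d,\Gamma):=\max_{\Gamma\text{-data}}\Bigl(e\sum_i\ell(U_i)-b\,\ell(I)\Bigr)\ \ge0 .
\]

\begin{lem}\label{lem:limit}
Let $\Phi$ be equivariant and fix $d$ and $\Gamma$. For general $\xi$, the ratio $\ell(\ker\Phi(M*\xi))/(N|\Gamma|)$ converges to its infimum as $N\to\infty$, and this infimum is $\delta(d,\Gamma)$. Among the maximising $\Gamma$-data there is one whose $U_i$ contain those of all the others.
\end{lem}

\begin{proof}
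By Lemma \ref{lem:king} the limit is $|\Gamma|^{-1}\max(\ell(U)-\ell(\cB U))$, taken over $U\subset\Phi(M*\cV)$. This function of $U$ is supermodular, so it has a largest maximiser $U$.

That maximiser is preserved by every symmetry of $(\cV,\cW,\cB)$. The groups $GL_e$ acting on the summands of $\cV$, and the translations by $\Gamma$, are such symmetries. Hence $U=\bigoplus_{i,g}(U_i)_g^{\oplus e}$ and $\cB U=\bigoplus_gI_g^{\oplus b}$ for a $\Gamma$-datum $(U_i,I)$. Conversely, each $\Gamma$-datum gives a subobject $U$ of this form with $\cB U\subset\bigoplus_gI_g^{\oplus b}$. Both statements follow.
\end{proof}

The proof of the next theorem adapts the Le Potier--Simpson argument, in the form used by \'Alvarez-C\'onsul and King \cite{ACK}, to an arbitrary non-degenerate heart.

\begin{thm}\label{thm:MR}
Let finitely many non-degenerate pairs $(\cA,\ell)$ be given, together with $M\in D^b(A)$ and $\varepsilon>0$. Then there is a $(T,p)$-test $G$ such that, for each of these pairs,
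\[
\rho_{\cA,\ell}(M*G)\le w(G)\bigl(\rho_{\cA_T,\ell T}(M)+\varepsilon\bigr).
\]
\end{thm}

\begin{proof}
We may scale $\ell$ to take integer values on objects. By subadditivity and Lemmas \ref{lem:general} and \ref{lem:tilt}, it suffices to treat one pair and one object $S\in\cA$ which is semistable for $-\ell D+\ii\ell$. We must show that the inequality holds for $S$ and general $\xi$ once $d$, then $\Gamma$, then $N$ are large enough.

For large $d$ each $S*L_i$ lies in $\cA$. So $S*G$ is a two-term complex in $\cA$, and
\[
\ell(H^0_\cA(S*G))-\ell(H^1_\cA(S*G))=w(G)\,\ell(TS).
\]
If $S$ is null then so is $H^1_\cA(S*G)$, and we are done. Otherwise $S$ has no non-zero null subobject. Let $\Phi$ be $H^0_\cA$ followed by the quotient by the null objects. By Lemma \ref{lem:limit} it remains to show that
\begin{equation}\label{eq:goal}
\delta(d,\Gamma)\le\max(0,\ell(TS))\qquad\text{for $d$, then $\Gamma$, large}.
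\end{equation}
For $I\in\cA$ write $h^j(I,L)=\ell(H^j_\cA(I*L))$.

\smallskip\noindent\textbf{Step 1.} For fixed $d$ and large $\Gamma$ there is a subobject $I\subset S$ with
\[
\delta(d,\Gamma)\le e\sum_ih^0(I,L_i)-b\,\ell(I).
\]

The integer $\delta(d,\Gamma)$ is non-increasing in $\Gamma$, so it becomes constant. From then on the largest maximising $U_i$ decrease, so they too become constant. The smallest corresponding $I$ then increases, and becomes constant. We obtain a single datum $(U_i,I)$ which is maximising for all large $\Gamma$.

Lift it to subobjects in $\cA$, choosing $I$ so that $Q=S/I$ has no non-zero null subobject. For every permitted $y$, the map $U_i\to Q_y$ has null image and hence is zero. So for every finite set $Y\subset C_i$ of permitted points, the map $U_i\to H^0_\cA(Q*L_i)$ factors through $H^0_\cA(Q*L_i(-Y))$. The latter vanishes for large $Y$ by Lemma \ref{lem:vanishing}(3). Therefore $U_i\subset H^0_\cA(I*L_i)$.

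\smallskip\noindent\textbf{Step 2.} Choose $c>0$ such that $H^0_\cA(S*L)=0$ for every line bundle $L$ of degree $-c$ on any $C_i$. Let $0\ne I\subset S$ and $r=\ell(I)\ge1$. Then $h^0(I,L_i)\le r(d+c)$. If $h^1(I,L_i)\ne0$, then
\[
h^0(I,L_i)\le(r-1)(d+c)+1 .
\]

Take line bundles $L^{(-c)}\subset\dots\subset L^{(d)}=L_i$ with $\deg L^{(k)}=k$. Along this chain $h^0(I,\cdot)$ starts at zero, and grows by at most $r$ at each step. Suppose it grows by exactly $r$ from $k-1$ to $k$, for some $k\ne0$. It suffices to show that then $h^1(I,L_i)=0$.

We have $h^1(I,L^{(k-1)})=h^1(I,L^{(k)})$. For every $y\in C_i$ the bundle $L^{(k-1)}(y)$ is a translate of $L^{(k)}$. So every connecting map $I_y\to H^1_\cA(I*L^{(k-1)})$ has null image. By Lemma \ref{lem:vanishing}(2), finitely many of these maps are jointly surjective. Hence $H^1_\cA(I*L^{(k-1)})$ is null, and so is its quotient $H^1_\cA(I*L_i)$.

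\smallskip\noindent\textbf{Step 3.} Conclusion.

Let $I$ be as in Step 1. If all $h^1(I,L_i)$ vanish, the bound in Step 1 equals $\ell(TI)$. This is at most $\max(0,\ell(TS))$ because $S$ is semistable. Otherwise Step 2 gives
\[
\delta(d,\Gamma)\le r(enc+a)-e(d+c-1).
\]
As $r\le\ell(S)$, the right side is negative for all large $d$. This proves \eqref{eq:goal}.
\end{proof}

\section{The criterion in higher dimension}\label{sec:main}

Fix elementary operators $T_1,\dots,T_m$ and \emph{distinct} primes $p_1,\dots,p_m$. A \emph{$k$-fold test} is a convolution $\GG=G_1*\dots*G_k$, where $G_u$ is a $(T_u,p_u)$-test. Its weight is $w(\GG)=\prod w(G_u)$. The only $0$-fold test is $\cO_0$. Put
\[
\rho^j_k(M):=\inf_\GG\frac{r^j(M*\GG)}{w(\GG)},\qquad\rho_k(M):=\sum_j\rho^j_k(M),
\]
the infimum being over all $k$-fold tests. Only finitely many $j$ contribute, independently of $\GG$. We say that $\GG$ is \emph{optimal} for $M$ if it attains the infimum for every $j$.

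\begin{prop}\label{prop:attain}
The numbers $\rho^j_k(M)$ are integers. For any finite set of objects there is a $k$-fold test which is optimal for all of them.
\end{prop}

\begin{proof}
The case $k=0$ is trivial. Assume the statement for $k-1$.

\smallskip\noindent\textbf{Step 1.} There is an equivariant cohomological functor $\Phi$ to a length category with $\ell(\Phi(M[j]))=\rho^j_{k-1}(M)$ (compare \cite{Kr}).

Let $\Phi\colon D^b(A)\to\widetilde\cC$ be Freyd's universal cohomological functor \cite[Chapter 5]{Ne}. Every object of the abelian category $\widetilde\cC$ is the cokernel of some $\Phi(f)$. Every cohomological functor on $D^b(A)$ extends to an exact functor on $\widetilde\cC$.

For a $(k-1)$-fold test $\GG$, let $R_\GG$ be the extension of the functor sending $M$ to the generic stalk of the zeroth cohomology sheaf of $M*\GG$. The dimension of $R_\GG(\coker\Phi(f))$ is an alternating sum of numbers $r^j(M*\GG)$, where $M$ is the source, the target or the cone of $f$. If $\GG$ is optimal for these three objects, then
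\[
\ell(\coker\Phi(f)):=\dim R_\GG(\coker\Phi(f))/w(\GG)
\]
is therefore an integer independent of $\GG$. By simultaneous optimality, $\ell$ is well defined and additive. It is invariant under translations. Now pass to the quotient of $\widetilde\cC$ by the objects with $\ell=0$.

\smallskip\noindent\textbf{Step 2.} Fix $M$ and a level $(d,\Gamma,N)$ of $(T_k,p_k)$-tests. Let $G$ be given by a matrix $\xi$ which is general for all the maps $\Phi(M[j]*\xi)$. Then $N$ divides $\rho^j_{k-1}(M*G)$.

For every matrix $\xi$ we have
\begin{equation}\label{eq:les}
\rho^j_{k-1}(M*G)=\ell(\ker\Phi(M[j]*\xi))+\ell(\coker\Phi(M[j-1]*\xi)).
\end{equation}
Choose $\GG$ optimal for $M*G$. For any test $G'$ of the same level,
\[
\sum_jr^j(M*G'*\GG)\ge w(\GG)\rho_{k-1}(M*G')\ge w(\GG)\rho_{k-1}(M*G)=\sum_jr^j(M*G*\GG).
\]
So $\xi$ maximises the sum of the ranks of the linear maps $R_\GG\Phi(M[j]*\xi)$. Hence it maximises each of these ranks.

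The regularity lemma \cite{IQS,DM} says that, for matrices $B_u$ over a field of characteristic zero, the generic rank of $\sum B_u\otimes\xi_u$ with $\xi_u\in\Mat_N$ is divisible by $N$. So $N$ divides $r^j(M*G*\GG)=w(\GG)\rho^j_{k-1}(M*G)$. Since $w(\GG)$ is prime to $p_k$, the assertion follows.

\smallskip\noindent\textbf{Step 3.} Conclusion.

Fix $d$ and $\Gamma$. By \eqref{eq:les} and Lemma \ref{lem:limit}, the ratios $\rho^j_{k-1}(M*G)/w(G)$ for general $\xi$ converge to their infimum as $N\to\infty$, and this infimum is an integer. By Step 2 the ratios lie in $|\Gamma|^{-1}\Z$. So they equal that integer for all large $N$.

By Lemma \ref{lem:directed}, these non-negative integers do not increase when we enlarge $\Gamma$, or when we enlarge $d$ with $\Gamma$ large enough. So for finitely many objects $M$, one test $G$ attains
\[
\inf_G\rho^j_{k-1}(M*G)/w(G)=\rho^j_k(M)
\]
for all $j$. Convolve $G$ with a $(k-1)$-fold test which is optimal for the objects $M*G$.
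\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\sigma_z$ and $\phi$ be rational. There is a set $\cF(z,\phi)$ of perfect complexes on $X$, with weights $w(F)>0$, such that for all $E\in D^b(X)$, $F\in\cF(z,\phi)$ and $j\in\Z$,
\[
\chi(E\otimes F)=w(F)\im\bigl(e^{-\ii\pi\phi}Z_z(E)\bigr),\qquad h^j(X,E\otimes F)\ge w(F)\,d^j_\phi(E).
\]
For any finite set of objects $E$, some $F\in\cF(z,\phi)$ gives equality for all of them and all $j$.
\end{thm}

\begin{proof}
\textbf{Step 1.} Factoring the central charge.

Let $\lambda\in\Q(\ii)$ be a positive multiple of $e^{-\ii\pi\phi}$. Choose an integer $k_0$ with $\im(\lambda(k_0-2z)^n)\ne0$, and set
\[
\tau=2z-k_0,\qquad\cA=\cP^\tau(\phi,\phi+1],\qquad B=\im(\lambda Z^\tau).
\]
Then $(\cA,B)$ is non-degenerate. Let $\Psi(E)=(\pi^*\iota_*E)(-k_0H)$. By Theorem \ref{thm:known}, $\Psi$ takes $\sigma_z$-Harder--Narasimhan filtrations to $\sigma^\tau$-Harder--Narasimhan filtrations. Therefore
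\begin{equation}\label{eq:transfer}
B(H^j_\cA(\Psi E))=2^nn!\,|\lambda|\,d^j_\phi(E).
\end{equation}
By \eqref{eq:Z} we have $B=\rk\circ f(D)$, where $f(t)=\im(-\lambda(-\tau)^ne^{-t/\tau})$ and $f(0)\ne0$. By Lemma \ref{lem:sine}, after rescaling $\lambda$ there are elementary operators $T_k$ and a sign $\epsilon=\pm1$ with
\[
\rk\circ\,T_1\cdots T_m=\epsilon B .
\]
Choose distinct primes $p_1,\dots,p_m$. Every $m$-fold test $\GG$ satisfies $\rk(M*\GG)=\epsilon\,w(\GG)B(M)$. By Proposition \ref{prop:attain},
\begin{equation}\label{eq:euler}
\sum_j(-1)^j\rho^j_m(M)=\epsilon B(M).
\end{equation}

\smallskip\noindent\textbf{Step 2.} We have $\rho_m(M)\le\rho_{\cA,B}(M)$ for all $M\in D^b(A)$.

Let $\varepsilon>0$. The modulus of a complex number is proportional to the average length of its projections to real lines. So there are finitely many $\lambda_s\in\Q(\ii)$, with $\re\lambda_s\ne0$, such that
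\[
|\zeta|\le\sum_s|\re(\lambda_s\zeta)|\le(1+\varepsilon)|\zeta|\qquad\text{for all }\zeta\in\C .
\]
For rational $y>0$ put $\ell_{s,y}=\re\bigl(\lambda_sZ^{\ii y}/Z^{\ii y}(\cO_A)\bigr)$. A suitable rotation of $\sigma^{\ii y}$ gives a non-degenerate pair with linear form $\ell_{s,y}$. Apply Lemma \ref{lem:tilt} successively with $T_1,\dots,T_k$. This gives non-degenerate pairs with linear forms $\ell_{s,y}T_1\cdots T_k$. Denote their functions $\rho$ by $\rho_{s,y,k}$.

Proposition \ref{prop:mass} gives $\rho_0\le\sum_s\rho_{s,y,0}$. For every $(T_k,p_k)$-test $G$ we have $\rho_k(M)\le\rho_{k-1}(M*G)/w(G)$. So Theorem \ref{thm:MR} and induction on $k$ give
\begin{equation}\label{eq:chain}
\rho_m\le\sum_s\rho_{s,y,m}\qquad\text{for every rational }y>0.
\end{equation}

Write $\ell_{s,y}T_1\cdots T_m=\epsilon\re(\lambda_s)B_{s,y}$. By \eqref{eq:Z}, the rational forms $B_{s,y}$ tend to $B$ as $y\to\infty$. For large $y$ we can therefore deform the stability condition with heart $\cA$ and central charge $\lambda Z^\tau$ to one with central charge $\re(\lambda Z^\tau)+\ii B_{s,y}$. Let $\cA_{s,y}$ be its heart. The pair $(\cA_{s,y},B_{s,y})$ is non-degenerate, by Theorem \ref{thm:known}(3). Apply Proposition \ref{prop:unique}, after a shift if $\epsilon\re\lambda_s<0$. It yields
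\[
\rho_{s,y,m}=|\re\lambda_s|\,\rho_{\cA_{s,y},B_{s,y}} .
\]

The $\sigma^\tau$-stable factors $S$ of $M$ remain stable for these deformations when $y$ is large. Hence
\[
\rho_{\cA_{s,y},B_{s,y}}(M)\le\sum_S|B_{s,y}(S)|\longrightarrow\sum_S|B(S)|=\rho_{\cA,B}(M).
\]
So \eqref{eq:chain} gives $\rho_m(M)\le(1+\varepsilon)\rho_{\cA,B}(M)$. Now let $\varepsilon\to0$.

\smallskip\noindent\textbf{Step 3.} Let $K'\subset K_0(A)$ be the subgroup generated by the $\cO(kH)$, $k\in\Z$. There is $j_0$ such that every $M\in\cA$ with class in $K'$ satisfies
\[
\rho^{j_0}_m(M)=B(M),\qquad\rho^j_m(M)=0\quad\text{for }j\ne j_0 .
\]

For $M\in\cA$, Step 2 says that $\sum_j\rho^j_m(M)\le B(M)$. Comparing with \eqref{eq:euler}, we see that $\rho^j_m(M)=0$ unless $(-1)^j=\epsilon$. Apply to a short exact sequence in $\cA$ a test which is optimal for all three terms. The connecting maps vanish by parity, so each $\rho^j_m$ is additive on $\cA$. It therefore extends to a homomorphism $\chi_j\colon K_0(A)\to\Z$. We have $\sum_j\chi_j=B$, and $|\chi_j(S)|\le|B(S)|$ for every $\sigma^\tau$-semistable $S$.

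By Lemma \ref{lem:O}, $\cO_A$ lies in a shift of $\cA$. Moreover
\[
\cO_A*G_1*\dots*G_m=\cO_A\otimes\bigotimes_kR\Gamma(G_k).
\]
Each $R\Gamma(G_k)$ is non-zero and lies in degrees $0$ and $1$. For an optimal test the tensor product lies in degrees of a single parity. So each factor, and hence the product, lies in a single degree. Thus $\chi_j(\cO_A)=0$ for all $j$ but one, which we call $j_0$. Note that $(-1)^{j_0}=\epsilon$.

For $x=k/l^2$ consider $W=[l]_*\cO(kH)$. It is $\sigma^\tau$-semistable by Lemma \ref{lem:O} and Theorem \ref{thm:known}(2). As $H$ is symmetric, $\ch(W)=l^{2n}e^{xH}$ in the rational Chow ring, which $\ch$ identifies with $K_0(A)_\Q$. So
\[
q_j(x)=\chi_j(e^{xH})\qquad\text{and}\qquad q(x)=B(e^{xH})=-\im\bigl(\lambda(x-\tau)^n\bigr)
\]
are real polynomials with $|q_j|\le|q|$ on a dense subset of $\R$, hence on all of $\R$.

The argument of $x-\tau$ moves monotonically through an interval of length $\pi$, so all roots of $q$ are real and simple. Hence $q$ divides $q_j$. The quotient is bounded, so it is constant. For $j\ne j_0$ we have $q_j(0)=0\ne q(0)$, and so $q_j=0$. Thus $\chi_j$ vanishes on $K'$, as claimed.

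\smallskip\noindent\textbf{Step 4.} Descent to $X$.

For $E\in D^b(X)$, each $H^j_\cA(\Psi E)$ lies in the image of $\Psi$. Its class lies in $K'$, since $K_0(\PP^n)$ is generated by line bundles. Choose a test which is optimal for $\Psi E$ and for all these objects. Step 3 then gives
\begin{equation}\label{eq:exact}
\rho_m^{j+j_0}(\Psi E)=B(H^j_\cA(\Psi E))\qquad\text{for all }j .
\end{equation}

For $x\in A$ let $s_x(y)=x-y$. Define $\cF(z,\phi)$ to consist of the perfect complexes
\[
F=\iota^*\pi_*\bigl(s_x^*\GG\otimes\cO(-k_0H)\bigr)[j_0],\qquad w(F):=2^nn!\,|\lambda|\,w(\GG),
\]
where $\GG$ is an $m$-fold test and $x\in A$. By the projection formula and base change, $R\Gamma(X,E\otimes F)$ is the derived fibre at $x$ of $(\Psi E*\GG)[j_0]$. This gives the formula for $\chi(E\otimes F)$. By semicontinuity,
\[
h^j(X,E\otimes F)\ \ge\ r^{j+j_0}(\Psi E*\GG)\ \ge\ w(\GG)\,\rho_m^{j+j_0}(\Psi E).
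\]
The right side equals $w(F)\,d^j_\phi(E)$ by \eqref{eq:exact} and \eqref{eq:transfer}. For finitely many $E$, both inequalities are equalities when $\GG$ is optimal for the $\Psi E$ and $x$ is general. Such a $\GG$ exists by Proposition \ref{prop:attain}.
\end{proof}

\section{Applications}\label{sec:applications}

Throughout this section $\sigma_z$ and $\phi$ are rational.

\begin{cor}[Faltings' criterion]\label{cor:faltings}
An object $E\in D^b(X)$ satisfies $H^*(X,E\otimes F)=0$ for some $F\in\cF(z,\phi)$ if and only if all its Harder--Narasimhan factors have phase in $\phi+\Z$. Finitely many such objects have a common orthogonal $F$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, both conditions say that $d^j_\phi(E)=0$ for all $j$.
\end{proof}

\begin{cor}[Natural cohomology]
Given finitely many $\sigma_z$-semistable objects $E$, of any phases, there is $F\in\cF(z,\phi)$ such that each $E\otimes F$ has at most one non-zero cohomology group.
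\end{cor}

\begin{proof}
For a semistable object at most one $d^j_\phi(E)$ is non-zero.
\end{proof}

On a bounded set, finitely many complexes are enough.

\begin{cor}
Let $(E_s)_{s\in S}$ be the fibres, over closed points, of an $S$-perfect complex on $X\times S$, with $S$ of finite type. Then there are $F_1,\dots,F_k\in\cF(z,\phi)$ such that
\[
d^j_\phi(E_s)=\min_{1\le u\le k}\frac{h^j(X,E_s\otimes F_u)}{w(F_u)}\qquad\text{for all $s$ and $j$}.
\]
\end{cor}

\begin{proof}
The function $\sum_jd^j_\phi(E_s)$ takes values in a discrete subset of $\R_{\ge0}$. Choose $s_0$ where it is minimal, and choose $F_1$ giving equality for $E_{s_0}$. Combine the semicontinuity of cohomology with the lower bound of Theorem \ref{thm:main}. It follows that $F_1$ gives equality on an open neighbourhood of $s_0$. Conclude by noetherian induction.
\end{proof}

This applies, for instance, to the uniformly bounded sets of pure sheaves found in \cite{PRT}.

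Finally we return to Gieseker stability. Let $X$ be a smooth variety. Fix $\zeta\in\Q(\ii)$ with $-\pi/n<\arg\zeta<0$, and put $z_r=-r\zeta$. We use two results of Xu \cite[Theorem 1.1 and Proposition 1.2]{Xu}. First, every coherent sheaf lies in $\cP_{z_r}(0,1]$ for $r\gg0$. Second, for each numerical class $\gamma$ there is $R(\gamma)$ such that the Gieseker semistable sheaves of class $\gamma$ are $\sigma_{z_r}$-semistable for all $r\ge R(\gamma)$.

\begin{cor}\label{cor:gieseker}
Let $E\ne0$ be a coherent sheaf of class $\gamma$ on $X$, and let $\pi\phi_r=\arg Z_{z_r}(\gamma)$. The following are equivalent.
\begin{enumerate}
\item $E$ is pure and Gieseker semistable with respect to $h$.
\item For every rational $r\ge R(\gamma)$ there is $F\in\cF(z_r,\phi_r)$ with $H^*(X,E\otimes F)=0$.
\item Such an $F$ exists for an unbounded set of rational $r$.
\end{enumerate}
\end{cor}

\begin{proof}
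The implication (1)$\Rightarrow$(2) follows from Corollary \ref{cor:faltings}, and (2)$\Rightarrow$(3) is clear.

Assume (3), and let $0\ne E'\subset E$ be a subsheaf. For large $r$ it is a subobject of $E$ in $\cP_{z_r}(0,1]$. By Corollary \ref{cor:faltings}, $E$ is $\sigma_{z_r}$-semistable for an unbounded set of $r$. Put $\widetilde P_E(t)=\int e^{th}\ch(\iota_*E)$, so that $Z_{z_r}(E)=-\widetilde P_E(r\zeta)$. For these $r$ we get
\[
\im\bigl(\widetilde P_{E'}(r\zeta)/\widetilde P_E(r\zeta)\bigr)\le0 .
\]
Either $\widetilde P_{E'}/\widetilde P_E$ is constant, or it equals $c_0+c_kt^{-k}+O(t^{-k-1})$ with $c_k\ne0$ and $1\le k\le n$. In the second case $c_k<0$, since $\im\zeta^{-k}>0$.

This rules out $\dim E'<\dim E$. It also shows that the normalised polynomial of $E'$ is lexicographically at most that of $E$. The Hilbert polynomial is obtained from $\widetilde P$ by a fixed unitriangular change of coefficients, which preserves this order. So $E$ is pure and Gieseker semistable.
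\end{proof}

\end{document}
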